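# Stable dc motion of damped sine-Gordon solitons under a single-harmonic ac drive

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a uniform sinusoidal force can sustain dc motion of a kink in the damped sine-Gordon equation on the infinite line, which has been regarded as impossible. Above the phonon gap, a moving kink radiates more momentum backward than forward, and the recoil can balance friction. For every such frequency, every velocity between 0 and 1 and every sufficiently weak drive, we construct an exact drifting solution, at a damping whose leading order is given in closed form. In an explicit, nonempty open set of frequencies and velocities, these solutions are exponentially stable under small finite-energy perturbations.

## I. Introduction

Kinks of the sine-Gordon equation describe dislocations, magnetic domain walls and fluxons in long Josephson junctions. In all these settings a constant force moves a kink against friction [1]. Whether a purely oscillating force can do the same is a more delicate question, whose basic model is

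$$\phi_{tt}-\phi_{xx}+\sin\phi=-\beta\phi_t+\epsilon\sin(\delta t+\delta_0),\qquad x\in\mathbb R.\tag{1}$$

Quintero and Sánchez [2,3] studied Eq. (1) by collective coordinates and simulations. They found a phase-dependent dc velocity for $\beta=0$, and concluded that for any $\beta>0$ the kink ends up oscillating about a fixed point.

Later work obtained dc motion with damping by changing the problem. One can modulate the medium in space [4], or add a second harmonic that breaks the half-period symmetry of the force [5–7]. Closest to our work, Goldobin, Malomed and Ustinov [8] found drift under a single harmonic on a finite ring, numerically and by formal perturbation theory. They attributed it to radiation that returns to the kink after a round trip. Their threshold diverges with the ring length, and they state that an infinitely long lossy system needs spatial modulation. Gorbach, Denisov and Flach [9] noted that symmetry allows a pair of oppositely drifting attractors, but considered this unlikely. Travelling solitons were found numerically in a damped, parametrically driven Schrödinger equation, and all were unstable [10].

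In this work we show that such attractors exist for Eq. (1) itself. Two ingredients are not ours. The first-order emission from an ac driven kink is classical [11,12], and propulsion of an oscillating source by its own waves is known in other systems (see, e.g., [13,14]). What we add is the proof that this recoil produces exact and stable solutions of the full equation. The difficulty is that the required damping is of order $\epsilon^2$. The radiation then extends over a distance $\epsilon^{-2}$, and its nonlinear interactions are as strong as its damping. In Sec. II we compute the recoil and state the results. Sections III and IV prove existence and stability, and Sec. V discusses their scope.

## II. Radiation recoil analysis

Let $\delta>1$, $0<v<1$, and set

$$a=\frac{\epsilon}{\delta^2-1},\quad \beta=a^2b,\quad \gamma=(1-v^2)^{-1/2},\quad \Omega=\gamma\delta,\quad q=\Omega v,\quad k=\sqrt{\Omega^2-1}.$$

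Since $k^2-q^2=\delta^2-1$, we have $0<q<k<\Omega$. We use the variables $\theta=\delta t+\delta_0$, $\xi=\gamma(x-vt)$ and $s=\theta-q\xi$. On functions of $(\xi,s)$,

$$\partial_t=D:=\gamma(\Omega\partial_s-v\partial_\xi),\qquad \partial_x=\gamma(\partial_\xi-v\Omega\partial_s),\qquad \partial_t^2-\partial_x^2=\Omega^2\partial_s^2-\partial_\xi^2 .$$

For $f$ of period $2\pi$ in $s$, we write $f=\sum f_n(\xi)e^{ins}$ and $\langle f\rangle=f_0$. The subscripts e and o denote the even and odd harmonics, and $(\cdot,\cdot)$ is the $L^2$ product.

Put $K=4\arctan e^\xi$, $S=\operatorname{sech}\xi$ and $T=\tanh\xi$. The operator $H=-\partial_\xi^2+1-2S^2$ has continuous spectrum $[1,\infty)$, and its only eigenfunction is $S$, with $HS=0$.

Because $\delta>1$, the implicit function theorem gives a small, spatially uniform periodic solution $p(\theta)=-a\sin\theta+O(a^3)$ of Eq. (1). It has only odd harmonics, and it is odd and analytic in $a$. With $\phi=K+p+w$ and $u=p+w$, Eq. (1) becomes

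$$(\Omega^2\partial_s^2+H+\beta D)w+R(w)=2S^2p+2\gamma\beta vS,\tag{2}$$

$$R(w)=2ST(1-\cos u)-2S^2(\sin u-u)+(\sin u-u)-(\sin p-p).$$

To first order $w=aW$, where

$$(\Omega^2\partial_s^2+H)W=-2S^2\sin\theta.\tag{3}$$

The homogeneous solutions of $(H-\Omega^2)z=0$ are $(ik\pm T)e^{\mp ik\xi}$. The outgoing solution of Eq. (3) is $W=\operatorname{Re}(\mathcal We^{is})$, with $\mathcal W=A_\pm e^{\mp ik\xi}$ up to exponentially small terms as $\xi\to\pm\infty$. Variation of constants and $\int S^2e^{i\sigma\xi}d\xi=\pi\sigma/\sinh(\pi\sigma/2)$ give

$$|A_\pm|=\frac{\pi(\delta^2-1)}{2k\Omega\sinh[\pi(k\pm q)/2]}.\tag{4}$$

Let $U=W-\sin\theta$. Multiplying Eq. (3) by $W_x$, averaging and integrating, we obtain the recoil force

$$F:=2\int S^2T\langle U^2\rangle\,d\xi=\frac k2\left[(k-q)|A_-|^2-(k+q)|A_+|^2\right].\tag{5}$$

At order $a^2$, the mean of Eq. (2) can be solved only if $8\gamma vb=F$. This suggests $b=B(\delta,v)$, where

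$$B=\frac{F}{8\gamma v}=\frac{\pi^2(\delta^2-1)^2}{64\gamma vk\Omega^2}\left[\frac{k-q}{\sinh^2\frac{\pi(k-q)}2}-\frac{k+q}{\sinh^2\frac{\pi(k+q)}2}\right].\tag{6}$$

The function $\sigma/\sinh^2(\pi\sigma/2)$ decreases for $\sigma>0$. Hence $B>0$, and the recoil pushes the kink forward. Moreover, $B\to0$ as $v\to1$, while as $v\to0$

$$B\to B_0(\delta)=\frac{k_0Z(2C-1)}{8\delta},\qquad k_0=\sqrt{\delta^2-1},\quad y=\frac{\pi k_0}2,\quad C=y\coth y,\quad Z=\frac{y^2}{\sinh^2y}.$$

This calculation is formal. The next two theorems justify it.

**Theorem 1.** *Let $\delta>1$.*

*(i) For every $v\in(0,1)$ and all sufficiently small $\epsilon>0$, there is a damping $\beta=a^2B(\delta,v)+O(a^4)>0$ for which Eq. (1) has a classical solution*

$$\Phi=K(\xi)+p(\theta)+w(\xi,s),\qquad |w|\le{\rm const}\cdot a\,e^{-\nu_0a^2|\xi|},\quad\nu_0>0,$$

*with $w$ periodic in $s$. In particular, $\Phi(x+2\pi v/\delta,\,t+2\pi/\delta)=\Phi(x,t)$.*

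*(ii) For every $b\in(0,B_0(\delta))$ and all sufficiently small $\epsilon>0$, such a solution exists with $\beta=a^2b$. Its velocity stays in a compact subset of $(0,1)$ and satisfies $B(\delta,v)=b+O(a^2)$.*

The symmetry $(x,t,\phi)\to(-x,t+\pi/\delta,2\pi-\phi)$ gives a second kink with velocity $-v$.

**Theorem 2.** *Let $(\delta,v)$ lie in a compact subset of the open set defined by*

$$\Omega<2,\qquad 3q<k,\qquad \partial_vB<0,\qquad 8\gamma(1-v)\sqrt{2\Omega-1}\,B>\max(1,2|A_-|).\tag{7}$$

*For sufficiently small $\epsilon$, the solution $\Phi$ is exponentially stable. That is, every solution of Eq. (1) whose initial data are close enough to those of $\Phi$ in $H^1\times L^2$ converges in that norm, exponentially fast, to a translate $\Phi(x-x_0,t)$.*

The set (7) is not empty. Take $\delta=5/3$, so that $k_0=4/3$, $y=2\pi/3$, $C\approx2.159$ and $Z\approx0.2743$. As $v\to0$, the first two conditions hold, and

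$$8\sqrt{2\delta-1}\,B_0\approx1.11,\qquad 2|A_-|\to2\sqrt Z/\delta\approx0.63 .$$

For the third condition, write $k\pm q=k_0e^{\pm\tau}$ and $J(\tau)=e^\tau/\sinh^2(ye^\tau)$. Then

$$B\propto\frac{J(-\tau)-J(\tau)}{\sinh\tau\cosh\tau\,(\delta^2+k_0^2\sinh^2\tau)},\qquad \frac{J'''(0)}{J'(0)}=\frac{6Z-2C-4CZ}{1-2C}+6(Z-C)+(1-2C)^2\approx1.22 .$$

Thus $B/B_0=1+c_2\tau^2+O(\tau^4)$, with $c_2\approx1.22/6-2/3-16/25\approx-1.10$. So (7) holds at $\delta=5/3$ for all small $v>0$. At this frequency, stable drift occurs on an interval of $\beta/\epsilon^2$ just below $B_0/k_0^4\approx0.0288$.

## III. Existence of the drifting kinks

Throughout, $(\delta,v,b)$ ranges over a compact set with $b>0$, and the constants in $O(\cdot)$ and $\lesssim$ are uniform. Fix $\nu_0>0$ with $\nu_0\le b(1-v)/4$. For $\nu\in\{0,\nu_0\}$ and a fixed integer $m\ge1$, define

$$\|f\|_*=a\|e^{\nu a^2|\xi|}f\|_2,\qquad [f]=\|e^{\nu a^2|\xi|}f\|_\infty+\|f\|_*,$$

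$$\|z\|_X=\sum_n(1+|n|)^m\big((1+|n|)[z_n]+[z_n']\big),\qquad \|f\|_Y=\inf\sum_n(1+|n|)^m\big(\|e^{|\xi|/2}f^{\rm loc}_n\|_\infty+[f_n^{\rm far}]\big).$$

The infimum is over decompositions $f=f^{\rm loc}+a^2f^{\rm far}$. We call a term *local* if it is bounded with the weight $e^{|\xi|/2}$. Coefficients are measured in the Banach algebra norm $\sum(1+|n|)^m\|f_n\|_\infty$.

### A. Approximate solution

Choose smooth cutoffs $0\le\chi_\pm\le1$ with $\chi_++\chi_-=1$ and $\chi_\pm=0$ for $\pm\xi\le-1$. Let $E_\pm$ solve

$$\pm2ikE_\pm'+i\gamma b(\Omega\pm vk)E_\pm=\tfrac18\left(2+|A_\pm E_\pm|^2\right)E_\pm,\qquad E_\pm(0)=1.\tag{8}$$

The right side changes only the phase. Hence $|E_\pm|$ decays toward $\pm\infty$ at the rate $\gamma b(\Omega\pm vk)/2k\ge2\nu_0$. Put

$$E=\sum_\pm\chi_\pm E_\pm(a^2\xi),\qquad w_*=a\operatorname{Re}(\mathcal WEe^{is}),\qquad u_*=w_*-a\sin\theta=a\operatorname{Re}(\mathcal Ue^{is}).$$

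Up to a local term,

$$\mathcal U=ie^{iq\xi}+\sum_\pm\chi_\pm A_\pm E_\pm(a^2\xi)e^{\mp ik\xi}.\tag{9}$$

Let $k_n=\operatorname{sgn}(n)\sqrt{n^2\Omega^2-1}$ for $n\neq0$. Then $k_{n+2}-k_n>2\Omega$ for $n\ge1$.

Insert $w_*$ in Eq. (2). On the side $\pm\xi>0$, Eq. (8) cancels the terms of order $a^3$ in $e^{i(s\mp k\xi)}$. The other nonlocal terms of that order have the form

$$a^3\chi_\pm\,e(a^2\xi)\,e^{i(ns+\sigma\xi)}\tag{10}$$

or are complex conjugates of these, where $e$ decays at least like $E_\pm$. Either $n=1$ and $\sigma\in\{q,\,2q\pm k,\,-q\mp2k\}$, or $n=3$ and $|\sigma|\le3k<k_3$. In all cases $\sigma^2\ne k_n^2$. We add to $w_*$ each such term divided by $k_n^2-\sigma^2$, and call the result $w_{\rm app}$.

The residual $\mathcal E$ of $w_{\rm app}$ in Eq. (2) has the local even part

$$\mathcal E_{\rm e}=a^2(STU^2-2\gamma bvS)+O(a^4).\tag{11}$$

Its odd part is a local term $O(a^3)$, plus $a^2$ times a finite sum of terms of the form (10), plus $O(a^7e^{-2\nu_0a^2|\xi|})$. These terms are monomials in $e^{i\theta}$, $e^{i(s\mp k\xi)}$ and their conjugates. So for $n=1$ their wave numbers satisfy

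$$\sigma\in q+(q\pm k)\mathbb Z.\tag{12}$$

In particular, $\|\mathcal E_{\rm e}\|_Y\lesssim a^2$ and $\|\mathcal E_{\rm o}\|_Y\lesssim a^3$.

### B. Linear estimates

We include a Floquet exponent $\lambda$ with $\operatorname{Re}\lambda\ge0$, for use in Sec. IV. Let

$$L_\lambda=\Omega^2\partial_s^2+H+(2\lambda+\beta)D+\lambda^2+\beta\lambda,\qquad \rho=\gamma(2\lambda+\beta),$$

$$\kappa_n^2=1-\beta^2/4+(in\Omega+\rho/2)^2,\qquad \alpha_n^\pm=\kappa_n\pm\rho v/2,\qquad N_n=2\kappa_n(\kappa_n^2-1).$$

We take the root with positive real part. Then $\operatorname{Re}\kappa_n\ge\operatorname{Re}\rho/2$, and so $\operatorname{Re}\alpha_n^\pm\ge2\nu_0a^2$.

On the $n$th harmonic, conjugation by $e^{-\rho v\xi/2}$ turns $L_\lambda$ into $H+\kappa_n^2-1$. If $N_n\ne0$, the solution of $L_\lambda z=f$ is therefore $z_n=(\kappa_n+T)z_n^++(\kappa_n-T)z_n^-$, with

$$z_n^+=\frac1{N_n}\int_{-\infty}^\xi e^{-\alpha_n^+(\xi-\xi')}(\kappa_n-T)f_n\,d\xi',\qquad z_n^-=\frac1{N_n}\int_\xi^\infty e^{-\alpha_n^-(\xi'-\xi)}(\kappa_n+T)f_n\,d\xi'.\tag{13}$$

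These are the right-going and left-going parts. For small $a$ and $\lambda$, Young's inequality shows that (13) maps $Y$ boundedly into $X$ on the harmonics $n\ne0$.

The potential $V=-u_*^2/2$ has norm of order one from $X$ to $Y$, so it cannot be treated as a small perturbation. We consider

$$(L_\lambda+V)z+cS=f,\qquad (z_0,S)=0,\qquad c\in\mathbb C.\tag{14}$$

**Lemma 1.** *For small $a$ and $|\lambda|$, and every $f\in Y$, problem (14) has a unique solution. It satisfies $\|z\|_X+\|z_0\|_{H^2}+|c|\lesssim\|f\|_Y$.*

Since $V$ has only even harmonics, the lemma applies to the even and odd parts separately.

*Proof.* Consider any sequence of solutions with $a\to0$, $\lambda\to0$, convergent parameters, and $z$, $f$ bounded in $X$, $Y$. Since $H$ is invertible on $S^\perp$,

$$\|z_0\|_{H^2}+|c|\lesssim\|f\|_Y+a\|z\|_X,\tag{15}$$

also with the weight $e^{\nu a^2|\xi|}$. In particular $\|z_0\|_*\to0$. For $n\ne0$ we have $\kappa_n\to ik_n$, and we define $z_n^\pm$ by (13) with source $f-Vz$.

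*Averaging.* Call a sequence $G$ a *wave with number $\sigma$* if $[G]$ is bounded and $\|G'-i\sigma G\|_*\to0$. By (13), $z_n^\pm$ is a wave with number $\mp k_n$. Numbers add when waves are multiplied by one another or by $e^{i\sigma\xi}$. They are unchanged by the factors $T$ and $\chi_\pm$, and by bounded factors whose derivatives tend to zero uniformly.

Let $M$ be real and bounded, and let $\mathcal Z$ be the bounded solution of

$$\mathcal Z'=-\left(\alpha_n^++\frac{ia^2M}{2k_n}\right)\mathcal Z+a^2G.$$

Young's inequality gives $[\mathcal Z]\lesssim\|G\|_*$. If $G$ is a wave with number $\sigma\ne-k_n$, then $[\mathcal Z]\to0$. Indeed, $\mathcal Z-a^2G/[i(\sigma+k_n)]$ solves the same equation with a new $G$ that tends to zero in $\|\cdot\|_*$. The mirror statement holds for $\alpha_n^-$ and $\sigma\ne k_n$.

*Resonances.* We have

$$V=-\tfrac14a^2|\mathcal U|^2-\tfrac18a^2\left(\mathcal U^2e^{2is}+{\rm c.c.}\right).$$

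By (9), on the side $\pm\xi>0$ the wave numbers of $|\mathcal U|^2$ are $0$, $k\pm q$ and $-(k\pm q)$. Those of $\mathcal U^2$ are $2q$, $q\mp k$ and $\mp2k$. We list the possible couplings.

- Coupling $z_n^+$ to $z_n^-$ would need a wave number of modulus $2|k_n|>k+q$ in $|\mathcal U|^2$. There is none.
- Coupling harmonics $n$ and $n+2$ of the same sign would need modulus greater than $2\Omega>2k$ in $\mathcal U^2$. There is none.
- Couplings to $z_0$ are negligible, by (15).
- Coupling harmonics $1$ and $-1$ needs $0$ or $\pm2k$ in $\mathcal U^2$. Zero does not occur, because $0<q<k$. The number $-2k$ occurs only on the right, and couples $z_1^+$ with $z_{-1}^+$. The number $2k$ occurs only on the left, and couples $z_1^-$ with $z_{-1}^-$.

Note that $(\kappa_n^2-T^2)/N_n$ equals $1/2\kappa_n$ up to a local term. By averaging, $z_n^+$ therefore differs by $o(1)$ in $[\cdot]$ from the solution of

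$$\mathcal Z'=-\left(\alpha_n^++\frac{ia^2M}{2k_n}\right)\mathcal Z+\frac{\kappa_n-T}{N_n}f_n+a^2C_nz_{-n}^+.\tag{16}$$

Here $M=(1+|A_\pm E_\pm|^2)/4$ on $\pm\xi>0$. The coefficient $C_n$ vanishes unless $n=\pm1$. In that case it is supported in $\xi\ge-1$ and is $O(e^{-2\nu_0a^2|\xi|})$. A mirror equation holds for $z_n^-$.

*Conclusion.* Suppose that $\|z\|_X=1$ and $\|f\|_Y\to0$. For $|n|\ge2$, Eq. (16) gives $[z_n^\pm]\to0$. For $n=\pm1$, Gronwall's inequality gives $\|z_n^\pm\|_\infty\to0$, because $a^2\int|C_n|$ is bounded. Equation (16) then gives $[z_n^\pm]\to0$ as well.

The extra factor $1+|n|$ in the $X$ norm controls the high harmonics, so $\|Vz\|_Y\to0$. Now (13) and (15) give $\|z\|_X\to0$, a contradiction. This proves the estimate. It holds uniformly for $\tau V$ with $0\le\tau\le1$, and solvability follows by continuation from $\tau=0$. ∎

The same reduction yields a radiation condition. Put $\ell=a^{-1/2}$. Call a sequence $G$ *$n$-outgoing* if, for each sign, $\chi_\pm G$ can be approximated in $\limsup\|\cdot\|_*$ by finite sums of waves whose numbers differ from $\pm k_n$. Let $\mathcal G_n$ be the operator (13) at $\lambda=\beta=0$, which is the outgoing inverse of $H-n^2\Omega^2$.

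**Lemma 2.** *Along a sequence as above, suppose that $|\lambda|\ell\to0$ and that $f_n^{\rm far}$ is $n$-outgoing for some $n\neq0$. Then*

$$\|\chi_-z_n^+\|_*+\|\chi_+z_n^-\|_*\to0,\tag{17}$$

*so $z_n$, $z_n'$ and $z_n''$ are $n$-outgoing. Moreover, $z_n-\mathcal G_nf_n^{\rm loc}$ and its derivative tend to zero uniformly on $|\xi|\le\ell$.*

*Proof.* In Eq. (16), the source $a^2\chi_-f_n^{\rm far}$ contributes $o(1)$ by averaging. The terms with $\chi_+f_n^{\rm far}$ and $C_n$ contribute nothing for $\xi<-1$, and $O(a^2\ell)$ for $\xi\le\ell$. The local source contributes a local term on $\xi<0$. On $|\xi|\le\ell$ its kernel may be replaced by the one at $\lambda=a=0$, since $(a^2+|\lambda|)\ell\to0$. The argument for $z_n^-$ is the same. Finally, by (13), $z_n'$ is a combination of $z_n^+$ and $z_n^-$ with no source term, and $\|z_n''+k_n^2z_n\|_*\to0$. ∎

### C. Proof of Theorem 1

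Take $\nu=\nu_0$ and $m=4$, and write $w=w_{\rm app}+r$. We first solve

$$(L_0+V)r+cS=-\mathcal E-\mathcal N(r),\qquad \mathcal N(r)=R(w_{\rm app}+r)-R(w_{\rm app})-Vr,\tag{18}$$

with $(r_0,S)=0$. Here $L_0$ is $L_\lambda$ at $\lambda=0$. The derivative of $\mathcal N$ is multiplication by

$$\tilde V=2ST\sin u+2S^2(1-\cos u)+\left(\cos u-1+u_*^2/2\right).$$

On a ball $\|r\|_X\le{\rm const}\cdot a^2$, this is a local term $O(a)$ plus a term $O(a^3)$. Its norm from $X$ to $Y$ is thus $O(a)$. By Lemma 1 and the contraction principle, Eq. (18) has a unique solution in the ball, and it is real. Applying Lemma 1 to the odd part gives

$$\|r_{\rm e}\|_X\lesssim a^2,\qquad \|r_{\rm o}\|_X\lesssim a^3.$$

Consequently $\|\mathcal N(r)_{\rm e}\|_Y\lesssim a^4$, and

$$\tilde V_{\rm o}=2aSTU-u_*r_{\rm e}+O(a^3)_{\rm loc}+O(a^5),\qquad \tilde V_{\rm e}=O(a^2)_{\rm loc}+O(a^4).\tag{19}$$

Pair the mean of Eq. (18) with $S$. Using $HS=0$, (5) and (11), we find

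$$c=2\gamma va^2\left[b-B(\delta,v)+O(a^2)\right].$$

For fixed $a$, the number $c$ is continuous in $(b,v)$. Indeed, along a convergent sequence of parameters, a subsequence of the $r$ converges locally to a solution in the closed ball, and that solution is unique.

The intermediate value theorem in $b$ now gives $c=0$, which proves (i). For (ii) we apply it in $v$, since $B-b$ is positive near $v=0$ and negative near $v=1$. ∎

## IV. Stability of the dc motion

From now on we assume (7), so that $b=B+O(a^2)$. For perturbations we use $\nu=0$ and $m=1$. Let $\psi=\Phi_x$. A Floquet solution $e^{\lambda t}\eta(\xi,s)$ of the linearized equation satisfies

$$\mathcal L_\lambda\eta:=(L_\lambda+V+\tilde V)\eta=0,\qquad |\operatorname{Im}\lambda|\le\delta/2,\tag{20}$$

and $\mathcal L_0\psi=0$. We will show that, apart from the simple multiplier $1$ belonging to $\psi$, the spectrum of the period map lies in a disk of radius less than one.

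### A. The background

Since $\cos\Phi-\cos p$ vanishes at infinity, Duhamel's formula shows that the linearized period map in the comoving frame is a compact perturbation of that of the background. After removing a factor $e^{-\beta t/2}$, each Fourier mode of the background solves

$$\ddot z+\left[\omega^2+\tfrac14a^2\cos2\theta+O(a^4)\right]z=0,\qquad \omega\ge1-O(a^2).$$

The coefficient has period $\pi/\delta$, and the monodromy matrix has determinant one and trace $2\cos(\pi\omega/\delta)+O(a^4)$. Growth therefore requires $\omega=j\delta+O(a^2)$ for an integer $j\geq1$.

In complex amplitude variables, the monodromy is a rotation times $I+O(a^4)$ plus an off-diagonal matrix. The entries of the latter have modulus

$$\frac{a^2}{8\omega}\left|\int_0^{\pi/\delta}\cos2\theta\;e^{-2i\omega t}dt\right|.$$

The growth rate is thus at most $a^2/16\delta+O(a^4)$, uniformly in $\omega$.

Because $\gamma(1-v)\sqrt{2\Omega-1}\le\delta$, condition (7) implies $8\delta B>1$. So $\beta/2$ exceeds this rate, and the essential spectral radius is less than one. It remains to exclude eigenvalues.

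Suppose that Eq. (20) has nontrivial solutions with $\operatorname{Re}\lambda\ge0$ along a sequence $a\to0$ with convergent parameters. If $\operatorname{Re}\lambda$ stayed away from zero, (13) would bound $L_\lambda^{-1}$ uniformly on $L^2$, whereas $V+\tilde V=O(a)$. Hence $\operatorname{Re}\lambda\to0$. Passing to a subsequence, and conjugating if necessary, we may assume $\gamma\operatorname{Im}\lambda\to\mu\in[0,\Omega/2]$.

### B. Exponents away from zero

Let $\mu>0$, and normalize $\sum\|\eta_n\|_2^2=1$. Multiply $\eta$ by $e^{i\gamma v(\operatorname{Im}\lambda)\xi}$. On the $n$th harmonic, $L_\lambda$ becomes

$$H-\mu_n^2+\varrho(i\mu_n-v\partial_\xi)+d,\qquad \mu_n=n\Omega+\gamma\operatorname{Im}\lambda,\quad \varrho=\operatorname{Re}\rho\ge\gamma\beta,\quad 0\le d\to0 .$$

Write $P=V+\tilde V$, so that $|P|\lesssim aS+a^2$. For $|n|\ge2$, formula (13) gives $\|\eta_n\|_\infty\lesssim a/|n|$. For $|n|\le1$, $\eta_n$ is bounded in $H^2$. Its weak limits vanish, because $H$ has no nonzero eigenvalue. Hence $\|S\eta\|_2\to0$. Since $0<\mu<1$, the operator $H-\mu^2$ is invertible, and so $\|\eta_0\|_2=o(a)$.

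Pair the $n$th equation with $\eta_n$. The real part gives

$$\|\eta_n'\|_2\le|\mu_n|\,\|\eta_n\|_2+e_n,\qquad \sum e_n^2\to0.$$

Now sum the imaginary parts with the signs of $\mu_n$. Since $P$ is real, only its couplings between $n\ge0$ and $n<0$ survive. Those involving $\eta_0$ are $o(a^2)$. All others use harmonics of $P$ of order at least two. By (19), these consist of $-a^2\mathcal U^2e^{2is}/8$ and its conjugate, local terms $O(a^2)$, and terms $O(a^3)$. Therefore

$$\gamma b(1-v)Q\le\tfrac14\left|(\mathcal U^2\eta_{-1},\eta_1)\right|+o(1),\qquad Q=\sum|\mu_n|\,\|\eta_n\|_2^2\gtrsim1 .\tag{21}$$

If $\Omega-\mu<1$, then $\eta_{-1}\to0$ in $L^2$, and (21) is impossible. Otherwise put

$$k'=\sqrt{(\Omega+\mu)^2-1},\qquad k''=\sqrt{(\Omega-\mu)^2-1}.$$

Then $(\partial_\xi^2+k'^2)\eta_1\to0$ and $(\partial_\xi^2+k''^2)\eta_{-1}\to0$ in $L^2$. So $\eta_1$ splits into two components annihilated in the limit by $\partial_\xi\mp ik'$. Likewise $\eta_{-1}$ splits with $\pm k''$, or has a single component if $k''=0$. Integration by parts shows that components with different wave numbers are asymptotically orthogonal. The factors $\chi_\pm E_\pm$ do not affect this, because $\|S\eta\|_2\to0$.

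By (9), $\mathcal U^2$ contains wave numbers of moduli $2q<k-q<k+q<2k$. The first three have amplitudes at most $\max(1,2|A_-|)+o(1)$. A term can contribute to (21) only if its modulus is $k'+k''$ or $k'-k''$. Concavity in $\mu$ and $3q<k$ give

$$k+q<\tfrac43k<2\sqrt{\Omega^2-\Omega}\le k'+k''<2k .$$

Hence at most one of the first three terms contributes, and it couples just one pair of components. Using $\Omega^2-\mu^2\ge2\Omega-1$, we obtain

$$\left|(\mathcal U^2\eta_{-1},\eta_1)\right|\le\max(1,2|A_-|)\,\|\eta_1\|_2\|\eta_{-1}\|_2+o(1)\le\frac{\max(1,2|A_-|)+o(1)}{2\sqrt{2\Omega-1}}\,Q .$$

Together with (21), this contradicts the last condition in (7).

### C. Exponents near zero

Let $\lambda\to0$. For fixed $a$, each use of (13) gains a factor $1/|n|$, so finite-energy eigenfunctions belong to $X$. By Lemma 1 and (19), any solution of $\mathcal L_\lambda z=f$ with $(z_0,S)=0$ satisfies

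$$\|z_{\rm e}\|_X\lesssim\|f_{\rm e}\|_Y+a\|f_{\rm o}\|_Y,\qquad \|z_{\rm o}\|_X\lesssim\|f_{\rm o}\|_Y+a\|f_{\rm e}\|_Y.\tag{22}$$

In particular, the kernel at $\lambda=0$ is spanned by $\psi$.

*A rough bound.* Applying (22) to $\eta$ minus its projection on $S$, we can normalize $\eta_{\rm e}=S+o(1)$, with $\eta_{\rm o}=O(a)$. Pairing the mean of Eq. (20) with $e^{\rho v\xi/2}S$ gives

$$\kappa_0^2-1=\gamma^2(\lambda+\beta/2)^2-\beta^2/4=O(a^2).$$

So $|\lambda|\lesssim a$, and $|\lambda|\ell\to0$.

*Removing the retardation.* A displacement of the kink reaches its radiation after a delay. To account for this, set

$$h=\gamma\left[v\xi+\frac\Omega k\big(\ln(2\cosh\xi)-1\big)\right],\qquad g=e^{-\lambda h}.$$

The function $h$ is bounded below, so $g$ is bounded. Since $h'=\gamma(v+\Omega T/k)$, the operator $D+h'\partial_\xi$ annihilates $e^{i(s\mp k\xi)}$ as $\xi\to\pm\infty$. Direct computation gives $\mathcal L_\lambda(g\psi)=\lambda f$, with

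$$f=g\left[2(D+h'\partial_\xi)\psi+h''\psi+(\lambda+\beta-\lambda h'^2+\rho vh')\psi\right].\tag{23}$$

If $\lambda\ne0$, (22) allows us to renormalize $\eta=-g\psi+\lambda\zeta$, where

$$\mathcal L_\lambda\zeta=f,\qquad (\zeta_0,S)=0.\tag{24}$$

A Jordan chain at $\lambda=0$ gives a solution $-t\psi+h\psi+\zeta$ of the linearized equation, with $\zeta$ periodic. After adding a multiple of $\psi$, it satisfies (24) at $\lambda=0$. Here $h\psi\in X$, because $w$ decays exponentially. We exclude both cases together.

Put $\Lambda=1+|\lambda|/a^2\lesssim1/a$. Then $\|f_{\rm e}\|_Y\lesssim1$ and $\|f_{\rm o}\|_Y\lesssim a\Lambda$. By (22),

$$\|\zeta_{\rm e}\|_X\lesssim1,\qquad \|\zeta_{\rm o}\|_X\lesssim a\Lambda .$$

*Absence of incoming waves.* We need the following observation. Let $z$ and $\tilde z$ be bounded in $X$, with only even harmonics. Suppose that they satisfy (17) for all $n\ne0$, and that $\|z_0\|_*,\|\tilde z_0\|_*\to0$. Then $(u_*z\tilde z/a)_1$ is $1$-outgoing.

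Indeed, on the side $\pm\xi>0$, the mean of $z\tilde z$ contains only the wave number $0$. Multiplication by $u_*$ gives $q$ or $\mp k$, neither of which is $\pm k$. The second harmonic of $z\tilde z$ contains only numbers of modulus greater than $2\Omega$. Multiplication by $u_*$ leaves modulus greater than $2\Omega-k>k$. The same holds for the harmonic $-1$.

We now apply Lemma 2 four times.

1. For $r_{\rm e}/a^2$, the far source in Eq. (18) tends to zero. So (17) holds for every even $n\ne0$.

2. For $r_{\rm o}/a^3$, the far source consists, up to $o(1)$, of terms from $\mathcal E$ and a multiple of $u_*r_{\rm e}^2/a^5$. The observation covers the latter. The former have wave numbers (12). These would include $\pm k$ only if $(q\mp k)/(q\pm k)$ were an integer. This ratio lies in $(-1,0)$ for the upper sign, and in $(-2,-1)$ for the lower sign, since $3q<k$. So (17) holds for $n=\pm1$.

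3. For $\zeta_{\rm e}$, the term $(\tilde V\zeta)_{\rm e}$ tends to zero in $Y$. The far source comes from derivatives of $r_{\rm e}/a^2$, and is outgoing by step 1. The local source has only a mean, up to $o(1)$. So for even $n\ne0$, (17) holds and $\zeta_n,\zeta_n'\to0$ on $|\xi|\le\ell$.

4. For $\zeta_{\rm o}/(a\Lambda)$, the far source comes from $w_{\rm app}$, from $r_{\rm o}$ and from $u_*r_{\rm e}\zeta_{\rm e}$, up to $o(1)$. For $n=\pm1$ these are outgoing by (12), by step 2 and by the observation, respectively.

*The field near the kink.* Let a dot denote $\partial_v$ at fixed $x-vt$ and $t$, so that $\dot K=\gamma v\xi K_x$. Define

$$\zeta^{(0)}=\dot K-hK_x,\qquad \zeta^{(1)}=\dot W-hW_x .$$

The constant in $h$ makes $(\zeta^{(0)},S)=0$. Differentiating the equations for $K$ and $W$ in $v$ and in $x$ gives

$$H\zeta^{(0)}=\left[2(D+h'\partial_\xi)+h''\right]K_x,$$

$$(\Omega^2\partial_s^2+H)\zeta^{(1)}=\left[2(D+h'\partial_\xi)+h''\right]W_x-2STU\zeta^{(0)} .$$

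By (19) and (23), these are the limiting local sources in (24).

Far from the kink, $W=\operatorname{Re}\left(A_\pm e^{i\theta-iQ_\pm(x-vt)}\right)$ with $Q_\pm=\gamma(q\pm k)$. One checks that $\dot Q_\pm=\gamma h'(\pm\infty)Q_\pm$. The terms of $\zeta^{(1)}$ that grow linearly in $\xi$ therefore cancel. On each side, $\zeta^{(1)}$ equals $\operatorname{Re}(\dot A_\pm e^{i(s\mp k\xi)})$ plus a constant multiple of $W_x$, up to exponentially small terms. It is thus the outgoing solution of its equation.

The invertibility of $H$ on $S^\perp$ and steps 3 and 4 now give

$$\zeta_{\rm e}=\zeta^{(0)}+o(1),\qquad \zeta_{\pm1}=a\zeta^{(1)}_{\pm1}+o(a\Lambda)\qquad\text{on }|\xi|\le\ell,\tag{25}$$

together with first derivatives.

*Momentum balance.* Any solution $\varphi$ of the linearized equation satisfies

$$(\partial_t+\beta)(\varphi_t\psi-\varphi\psi_t)=\partial_x(\varphi_x\psi-\varphi\psi_x).$$

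Insert our solution, average in $s$ and integrate in $\xi$. After division by $\lambda$, or directly in the Jordan case, we obtain

$$(\lambda+\beta)\int_{-\ell}^{\ell}\left\langle\psi D\zeta-\zeta D\psi+\lambda\zeta\psi-g(1+\gamma vh')\psi^2\right\rangle d\xi=\Big[\left\langle\zeta_\xi\psi-\zeta\psi_\xi+\gamma v\lambda\zeta\psi+g(h'-\gamma v)\psi^2\right\rangle\Big]_{-\ell}^{\ell}.\tag{26}$$

In the integral, the radiation contributes $O(a^2\Lambda\ell)=o(1)$. By (25), the integral is

$$-\gamma^2\int K_x^2\,d\xi+o(1)=-8\gamma^4+o(1).$$

At $\xi=\pm\ell$, the even harmonics of $\psi$ are $O(a^2)$ and those of $\zeta$ are $o(1)$. The odd harmonics of $\psi$ other than $\pm1$ are $O(a^3)$. So only the harmonics $\pm1$ matter. Up to $o(a^2\Lambda)$, the boundary expression at $\pm\ell$ is

$$\pm a^2\left[kQ_\pm\operatorname{Re}(\dot A_\pm\bar A_\pm)+\frac{\gamma\Omega}{2k}Q_\pm^2|A_\pm|^2\right]=a^2\gamma\,\partial_v\left[\tfrac12k(k\pm q)|A_\pm|^2\right].$$

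Here we used $\partial_vq=\gamma^2\Omega$ and $k\,\partial_vk=q\,\partial_vq$. By (5), Eq. (26) becomes

$$8\gamma^3(\lambda+\beta)=a^2\partial_vF+o(a^2+|\lambda|).$$

Since $F=8\gamma vB$ and $\partial_v(\gamma v)=\gamma^3$, we arrive at

$$\lambda=a^2v(1-v^2)\,\partial_vB+o(a^2+|\lambda|).$$

This is incompatible with $\operatorname{Re}\lambda\ge0$ and $\partial_vB<0$. Hence $1$ is an algebraically simple multiplier, and the rest of the spectrum lies in a disk of radius less than one.

### D. Nonlinear stability

In the comoving frame, the nonlinear period map is smooth on $H^1\times L^2$ perturbations of $\Phi$. The translates of $\Phi$ form a $C^2$ curve of fixed points, tangent to $\psi$.

Write a nearby state as the translate by $x_0$ plus a vector $z$ in the stable spectral subspace. Choose an equivalent norm in which the linear map contracts that subspace by a factor $\vartheta<1$. One period then gives

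$$\|z_{\rm new}\|\le\left[\vartheta+O(|x_0|+\|z\|)\right]\|z\|,\qquad |x_{0,\rm new}-x_0|=O(\|z\|).$$

For small data, induction shows that $z$ decays geometrically and that $x_0$ converges at the same rate. This proves Theorem 2. ∎

## V. Conclusions

We have proved that damping does not forbid dc motion of a sine-Gordon kink under a uniform single-harmonic force. Drifting kinks exist on the infinite line at every frequency above the gap, with velocity fixed to leading order by $\beta=a^2B(\delta,v)$. In the region (7) they form a pair of attractors that move in opposite directions. Unlike the undamped velocity of Ref. [2], their speed does not depend on the phase of the drive.

The collective coordinate equations of Ref. [2] cannot show this effect, because they omit the radiation. There is also no conflict with the exact law $d\mathcal P/dt=-\beta\mathcal P-2\pi\epsilon\sin\theta$ for the total momentum $\mathcal P=-\int\phi_x\phi_t\,dx$. Its mean vanishes on our solutions, so the radiation cloud carries momentum opposite to that of the kink.

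Our results concern small $\epsilon$, and we have not estimated its admissible size or the basins of attraction. Conditions (7) are sufficient for stability, and we do not claim that they are necessary. Frequencies below the gap and the stability of a kink at rest are not covered. In a long Josephson junction, the theorems predict an ac-sustained fluxon drift of either sign that needs neither returning waves nor a second harmonic.

## References

1. D. W. McLaughlin and A. C. Scott, Phys. Rev. A **18**, 1652 (1978).
2. N. R. Quintero and A. Sánchez, *dc motion of ac driven sine-Gordon solitons*, arXiv:cond-mat/9709063.
3. N. R. Quintero and A. Sánchez, *ac driven sine-Gordon solitons: dynamics and stability*, arXiv:cond-mat/9808288.
4. A. V. Ustinov and B. A. Malomed, *Observation of progressive motion of ac-driven solitons*, arXiv:nlin/0104046.
5. M. Salerno and Y. Zolotaryuk, *Soliton ratchets induced by ac forces with harmonic mixing*, arXiv:nlin/0110026.
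6. S. Flach, Y. Zolotaryuk, A. E. Miroshnichenko and M. V. Fistul, *Broken symmetries and directed collective energy transport*, arXiv:nlin/0110013.
7. L. Morales-Molina, N. R. Quintero, F. G. Mertens and A. Sánchez, *Internal mode mechanism for collective energy transport in extended systems*, arXiv:cond-mat/0305207.
8. E. Goldobin, B. A. Malomed and A. V. Ustinov, *Progressive motion of an ac-driven kink in an annular damped system*, arXiv:nlin/0203058.
9. A. V. Gorbach, S. Denisov and S. Flach, *Energy flow of moving dissipative topological solitons*, arXiv:cond-mat/0601221.
10. I. V. Barashenkov and E. V. Zemlyanaya, *Traveling solitons in the damped driven nonlinear Schrödinger equation*, arXiv:nlin/0309031.
11. B. A. Malomed, Physica D **27**, 113 (1987).
12. Yu. S. Kivshar and B. A. Malomed, Rev. Mod. Phys. **61**, 763 (1989).
13. J. Romano and A. Gambassi, *Self-propulsion of a polaron with an oscillating coupling to its quantum bath*, arXiv:2606.31555.
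14. E. Raphaël and H. Diamant, *Pulsating sources pushed by their own waves*, arXiv:2612.42806.
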